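\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[]{algorithm2e}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\str}{\mathit{stretch}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gp}[2]{(#1\,|\,#2)}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Dir}{\mathrm{Dir}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Low-stretch spanning trees and Gromov hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which unweighted graphs have random spanning trees whose stretch is small in a moment of order $p>1$: they are the graphs of small Gromov hyperbolicity.
Given an $n$-vertex graph of hyperbolicity $\delta$, we sample in linear time a spanning tree in which each edge has stretch $O(\delta(\log\log n+t))$ with probability at least $1-2^{-t}$.
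One tree therefore has both average stretch $O(\delta\log\log n)$, which we prove optimal, and maximum stretch $O(\delta\log n)$.
Conversely, in every graph and for every $p\ge 1$, the best possible $L^p$ norm of the stretch is $\delta^{1-1/p}$ up to a factor $O((\log n)^{1/p}(p+\log\log n))$, whether or not the trees must be subgraphs.
It follows that for fixed $p>1$ any embedding into random dominating trees can be replaced by one into random spanning trees, at the cost of a polynomial in the distortion and a factor $\log\log n$.
We show that a factor $\Omega(\log\log n/\log\log\log n)$ is necessary.
\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is a simple, connected, unweighted graph with $n\ge 16$ vertices, $m$ edges and shortest-path distance $d$. A spanning tree $T$ gives the edge $xy$ the \emph{stretch} $d_T(x,y)$, and $\str(T)$ denotes the average stretch of the edges of $G$. For a random spanning tree, the stretch of each edge is a random variable. We write $S_p(G)$ for the least $s$ such that some distribution of spanning trees gives all of these variables $L^p$ norm at most $s$. Thus $S_1(G)$ is the optimal expected stretch and $S_\infty(G)$ is the stretch of the best tree spanner.

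Alon, Karp, Peleg and West~\cite{AKPW} introduced low-stretch spanning trees and showed that $S_1(G)$ can be $\Omega(\log n)$. Later work~\cite{EEST,AN} brought the upper bound down to $O(\log n\log\log n)$, and a recent preprint of Hajiaghayi~\cite{Haj} obtains $O(\log n)$. The bound $O(\log n)$ was known much earlier for \emph{dominating} trees, which need not be subgraphs of $G$~\cite{Bartal,FRT}. We write $D_p(G)\le S_p(G)$ for the analogue of $S_p(G)$ in which such trees are allowed.

The worst-case bound leaves two questions. Which graphs have spanning trees of much smaller stretch? And does a good embedding into dominating trees imply a good embedding into spanning trees? Both have mostly been studied one family at a time. Emek~\cite{Emek} treated $k$-outerplanar graphs. Borradaile, Chambers, Eppstein, Maxwell and Nayyeri~\cite{BCEMN} obtained constant average stretch for bounded bandwidth and cutwidth, and conjectured that the dominating trees of Lee and Sidiropoulos~\cite{LS} for bounded pathwidth have a spanning counterpart.

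We answer both questions for all unweighted graphs and every moment $p>1$. The answer depends on one parameter, the Gromov hyperbolicity $\delta=\delta(G)$, which measures the thickness of triangles of shortest paths. It is bounded for chordal graphs, graphs of bounded tree-length and hyperbolic tilings, and is small in many observed networks~\cite{AD}. Our results are the following.
\begin{itemize}
\item There is a random spanning tree in which each edge has stretch $O(\delta(\log\log n+t))$ with probability at least $1-2^{-t}$, for every $t\ge0$. Given $\delta$, it can be sampled in linear time (Theorem~\ref{thm:tail}). In particular, one tree has average stretch $O(\delta\log\log n)$ and maximum stretch $O(\delta\log n)$.
\item For every graph and every $1\le p\le\infty$ (Theorem~\ref{thm:main}),
\[
\frac{\delta^{1-1/p}}{45}\le D_p(G)\le S_p(G)=O\Bigl(\delta^{1-1/p}\min\{\delta,\log n\}^{1/p}\bigl(\log\log n+\min\{p,\log n\}\bigr)\Bigr).
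\]
\item For fixed $1<p<\infty$ we have $S_p(G)=O(D_p(G)^{p/(p-1)}\log\log n)$. On a family of bounded degree, $S_p$ is bounded if and only if $D_p$ is bounded, if and only if $\delta$ is bounded (Corollary~\ref{cor:transfer}).
\item The average stretch $O(\delta\log\log n)$ is optimal for $\delta$ up to order $\sqrt{\log n}$ (Theorem~\ref{thm:horoball}). There are also graphs that embed in a single dominating tree with distortion $6$, but in which every spanning tree has average stretch $\Omega(\log\log n/\log\log\log n)$ (Theorem~\ref{thm:gap}).
\end{itemize}
The upper bounds include the classical case $p=1$, but the characterization does not. A long cycle has $S_1<2$ and hyperbolicity $\Theta(n)$. For the same reason our results do not settle the pathwidth conjecture of~\cite{BCEMN}.

The closest earlier work begins with Gromov's theorem that a hyperbolic metric on $n$ points is within additive error $O(\delta\log n)$ of a tree metric~\cite{Gromov}. Chepoi et al.~\cite{CDEHVX} construct such a tree from a breadth-first layering. It is not a spanning tree. Passing to a spanning tree costs another logarithm in general, and Dragan and K\"ohler~\cite{DK} obtained maximum stretch $O(\delta\log^2n)$ in this way; see also~\cite{EP,BIS,AD}. Our bound $O(\delta\log n)$ matches the $\Omega(\log n)$ lower bound for chordal graphs~\cite{DK}. Krauthgamer and Lee~\cite{KL} and Gartland~\cite{Gartland} embed hyperbolic spaces into random tree-like spaces and random trees, under bounded-dimension assumptions and without the spanning requirement. We know of no earlier $o(\log n)$ bound on the average stretch of spanning trees that covers all graphs of constant hyperbolicity.

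Our construction rests on the fact that, in a hyperbolic graph, the breadth-first paths from two adjacent vertices stay close all the way to the root. We must make them meet, and nearly $n$ other paths may be running beside them. Every $O(\delta)$ levels we reroute the paths using the exponential shifts of Miller, Peng and Xu~\cite{MPX}. The new point is that paths which already merge nearer the root receive the \emph{same} shift. Each rerouting then replaces the number of competing groups of paths by its square root. After $O(\log\log n)$ reroutings a single group is likely to remain.

\section{Preliminaries}

Logarithms have base two. Constants hidden in $O$ and $\Omega$ are absolute unless $p$ is said to be fixed.

\subsection{Moments of the stretch}

A \emph{dominating tree} for $G$ is an edge-weighted tree $T$ whose vertex set contains $V$ and which satisfies $d_T\ge d$ on $V$. For $1\le p<\infty$ we define
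\[
S_p(G)=\inf\ \max_{xy\in E}\ \bigl(\E\, d_T(x,y)^p\bigr)^{1/p},
\]
where the infimum is over distributions of spanning trees. For $p=\infty$ we use the essential supremum. Allowing dominating trees gives $D_p(G)$. By Minkowski's inequality, a bound for edges gives the same bound for $d_T(x,y)/d(x,y)$ for every pair of distinct vertices.

The next lemma converts weighted averages over the edges into ordinary ones.

\begin{lemma}\label{lem:weights}
Given integers $k_e\ge0$, form $G^+$ by adding, for each edge $e=xy$, a set of $k_e$ new vertices adjacent to $x$ and $y$. For every spanning tree $T^+$ of $G^+$ there is a spanning tree $T$ of $G$ such that $d_T\le d_{T^+}$ on $V$ and
\[
\sum_{xy\in E}k_{xy}\,d_T(x,y)\le |E(G^+)|\cdot\str(T^+).
\]
\end{lemma}
\begin{proof}
Delete the new vertices that are leaves of $T^+$, and replace each other new vertex by the edge joining its two neighbors. This gives a spanning tree $T$ of $G$ and increases no distance. For each new vertex $w$ adjacent to $x$ and $y$ we have $d_T(x,y)\le d_{T^+}(x,w)+d_{T^+}(w,y)$. Now sum over $w$.
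\end{proof}

\subsection{Hyperbolicity}

A \emph{triangle} consists of three vertices and three shortest paths, its \emph{sides}, joining them in pairs. The \emph{hyperbolicity} $\delta=\delta(G)$ is the least positive integer such that, in every triangle, each vertex of each side is within distance $\delta$ of a vertex of one of the other two sides. Clearly $\delta\le n$. The other standard definitions agree with this one up to multiplicative and additive constants~\cite[Chapter~III.H]{BH}.

Fix a root $r$ and a breadth-first tree. The \emph{level} of $x$ is $h(x)=d(r,x)$. For $0\le j\le h(x)$, let $x[j]$ be the breadth-first ancestor of $x$ on level $j$. The \emph{Gromov product} of two vertices is
\[
\gp xy=\tfrac12\bigl(h(x)+h(y)-d(x,y)\bigr).
\]
It satisfies $0\le\gp xy\le\min\{h(x),h(y)\}$, $\gp{x[j]}x=j$, and $|\gp xu-\gp yu|\le d(x,y)$. The following facts are standard; we prove them to fix the constants.

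\begin{lemma}\label{lem:geometry}
For all vertices $x,y,z$:
\begin{enumerate}
\item if $j$ is an integer with $0\le j<\gp xy-\delta$, then $d(x[j],y[j])\le2\delta$;
\item $\gp xz\ge\min\{\gp xy,\gp yz\}-4\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
A vertex $w$ on a shortest path from $x$ to $y$ has $h(w)\ge h(x)-d(x,w)$ and $h(w)\ge h(y)-d(w,y)$. Hence $h(w)\ge\gp xy$ and $d(x[j],w)>\delta$. The triangle $r,x,y$ now shows that $x[j]$ is within distance $\delta$ of some $y[j']$. Since $|j-j'|\le\delta$, the first claim follows.

For the second, let $\mu$ be the minimum and put $j=\lceil\mu\rceil-\delta-1$. If $j<0$ the claim is trivial. Otherwise $d(x[j],z[j])\le4\delta$, so $d(x,z)\le h(x)+h(z)-2j+4\delta$. This gives $\gp xz\ge j-2\delta\ge\mu-4\delta$.
\end{proof}

\subsection{Random shifts}

For $Q>1$ and $R>0$, let $\Exp(Q,R)$ be the distribution of a variable $Y\in[0,R]$ with $\Pr[Y\ge t]=Q^{-t/R}$ for $0\le t\le R$. This is an exponential variable capped at $R$. We need a capped form of the order-statistics estimate behind the decompositions of~\cite{MPX,MPVX}.

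\begin{lemma}\label{lem:shifts}
Let $b_1,\dots,b_N$ be real numbers, let $Y_1,\dots,Y_N$ be independent with distribution $\Exp(Q,R)$, and let $0\le\eta\le1$. The expected number of indices $k$ with
$b_k+Y_k\ge\max_j(b_j+Y_j)-\eta R$
is at most $Q^\eta(1+N/Q)$.
\end{lemma}
\begin{proof}
Fix $k$, condition on the other variables, and put $\tau=\max_{j\ne k}(b_j+Y_j)-b_k$. The index $k$ is counted when $Y_k\ge\tau-\eta R$, and it is the unique maximizer when $Y_k>\tau$. If $\tau<R$ then $\Pr[Y_k\ge\tau-\eta R]\le Q^\eta\Pr[Y_k>\tau]$. If $\tau\ge R$ then $\Pr[Y_k\ge\tau-\eta R]\le Q^{\eta-1}$. Therefore
\[
\Pr[k\text{ is counted}]\le Q^\eta\Pr[k\text{ is the unique maximizer}]+Q^{\eta-1}.
\]
The events on the right are disjoint for different $k$, so summing proves the lemma.
\end{proof}

\section{Spanning trees from breadth-first layerings}\label{sec:construction}

Fix $0<\eps\le1$. Let $M\ge16$ be an upper bound on the number of vertices in a ball of radius $200\delta$; we may always take $M=n$. Set
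\[
P=\lceil200\delta/\eps\rceil,\qquad \ell=\lceil\log\log M\rceil,\qquad K=2\ell+2,\qquad Q_k=\max\bigl\{16,\,2^{2^{\ell-k}}\bigr\}.
\]
Choose $\theta$ uniformly from $\{0,\dots,P-1\}$, and put $a_0=0$ and $a_i=iP+\theta$ for $i\ge1$. The \emph{slab} $L_i$ is the subgraph induced by the vertices with level in $[a_i,a_{i+1})$. We write $d_i$ for distance inside $L_i$, which may be infinite. The vertices on level $a_i$ are the \emph{gates} of $L_i$. The only gate of $L_0$ is $r$. For $c\ge0$, the $2K$ slabs starting with $L_{2cK}$ form \emph{phase} $c$.

Suppose that each gate $g$ of $L_i$ has a shift $\sigma(g)\ge0$. We assign each $x\in L_i$ to the gate maximizing $\sigma(g)-d_i(x,g)$, with ties broken by a fixed order. The vertices assigned to $g$ form its \emph{cell}. If $x$ is assigned to $g$, then by the triangle inequality so is every vertex on a shortest path from $x$ to $g$ in $L_i$. A nonempty cell is therefore connected and contains its gate. Comparing $g$ with the gate $x[a_i]$ gives
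\begin{equation}\label{eq:cell}
d_i(x,g)\le h(x)-a_i+\sigma(g).
\end{equation}

We obtain a spanning tree $T$ by taking a spanning tree of every nonempty cell and joining its gate, unless it is $r$, to its breadth-first parent. The path in $T$ from $x\in L_i$ to $r$ visits $L_i,L_{i-1},\dots,L_0$ in order. Its first and last vertices in $L_j$ are the \emph{entry} and the \emph{exit} of $x$ in $L_j$. Entries and exits depend only on the cells, and not on the trees chosen inside them.

Algorithm~\ref{alg:tree} chooses the shifts, working outward from the root. All of its random draws are independent.

\begin{algorithm}[ht]
for each nonempty slab $L_i$, in order of increasing $i$:\\
\qquad for each gate $g$, draw $Z_g$ from $\Exp(n^2,\delta)$ and set $\sigma(g)\leftarrow Z_g$\\
\qquad if $i$ is even, write $i=2cK+2k$ with $0\le k<K$, and:\\
\qquad\qquad if $k=0$, give each gate $g$ the label $\lambda(g)=g$\\
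\qquad\qquad if $k>0$, let $\lambda(g)$ be the exit in $L_{2cK}$ of the breadth-first parent of $g$\\
\qquad\qquad for each label $\lambda$, draw a new variable $Y_\lambda$ from $\Exp(Q_k,180\delta)$\\
\qquad\qquad for each gate $g$, set $\sigma(g)\leftarrow Z_g+Y_{\lambda(g)}$\\
\qquad form the cells of $L_i$ and attach them to $T$\\
Return $T$.
\caption{Spanning tree from a breadth-first layering}\label{alg:tree}
\end{algorithm}

Shifts are at most $181\delta$ in even slabs and at most $\delta$ in odd slabs. The even slabs merge paths. The odd slabs bring back together the paths that have been pushed apart without merging. The randomness of the variables $Z_g$ is needed only in Section~\ref{sec:large}.

Let $i$ be even and let $u$ be a vertex with $h(u)\ge a_{i+1}$. The \emph{core} $C_i(u)$ is the ball of radius $9\delta$, for the distance $d_i$, centered at $u[a_{i+1}-7\delta]$. Every $x\in C_i(u)$ satisfies
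\begin{equation}\label{eq:core}
\gp xu\ge a_{i+1}-16\delta\ge a_i.
\end{equation}
The next lemma holds for every outcome of the shifts. It says that a path of $T$ which comes near the breadth-first path of $u$ passes through all of the remaining cores of $u$.

\begin{lemma}\label{lem:track}
Let $x\in L_i$ and suppose that $\gp xu\ge a_i$.
\begin{enumerate}
\item The exit of $x$ in $L_i$ is within distance $200\delta$ of $u[a_i]$.
\item For every $j<i$, the entry $x_j$ of $x$ in $L_j$ satisfies $\gp{x_j}u\ge a_{j+1}-96\delta$.
\item For every even $j<i$, we have $x_j\in C_j(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g$ be the exit of $x$ in $L_i$. By~\eqref{eq:cell} we have $\gp xg\ge a_i-\sigma(g)/2$, and so Lemma~\ref{lem:geometry} gives
\[
\gp gu\ge a_i-\sigma(g)/2-4\delta.
\]
A second application gives $\gp g{u[a_i]}\ge a_i-99\delta$. Both vertices lie on level $a_i$, so the first claim follows.

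Suppose that $i\ge1$. The entry $x'=x_{i-1}$ is adjacent to $g$, so $\gp{x'}u\ge a_i-\sigma(g)/2-5\delta\ge a_i-96\delta$. If $i$ is odd then $\sigma(g)\le\delta$, and the level $q=a_i-7\delta$ satisfies $q<\gp{x'}u-\delta$. Hence $d(x'[q],u[q])\le2\delta$. A shortest path between these two vertices uses only levels between $q-\delta$ and $q+\delta$, and thus lies in $L_{i-1}$. So does the breadth-first path from $x'$ to $x'[q]$, which has fewer than $7\delta$ edges. Therefore $x'\in C_{i-1}(u)$.

This proves the last two claims for $j=i-1$. Since $\gp{x'}u\ge a_i-96\delta\ge a_{i-1}$, induction applied to $x'$ proves them for all $j<i$.
\end{proof}

\section{A distribution of trees with exponential tails}\label{sec:tail}

The estimates in this section hold conditionally on each value of $\theta$, which we regard as fixed.

Consider a phase $c$ and a vertex $u$ with $h(u)\ge a_{2(c+1)K}$. The \emph{tag} of a vertex in this phase is its exit in the first slab $L_{2cK}$ of the phase. In an even slab, the tag of a vertex is the label of the gate to which it is assigned. We say that the phase \emph{succeeds for $u$} if all vertices of its last core $C_{2cK+2K-2}(u)$ have the same tag. This event depends only on the draws made in phase $c$, so different phases succeed independently. Phase $0$ always succeeds, since its only tag is $r$.

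\begin{lemma}\label{lem:phase}
A phase succeeds for $u$ with probability at least $1-2^{-\ell}$.
\end{lemma}
\begin{proof}
For $0\le k<K$, let $\Lambda_k$ be the set of tags occurring in $C_{2cK+2k}(u)$. Let $\Lambda_{-1}$ be the set of gates of $L_{2cK}$ within distance $200\delta$ of $u[a_{2cK}]$. By~\eqref{eq:core} and Lemma~\ref{lem:track},
\[
\Lambda_{-1}\supseteq\Lambda_0\supseteq\dots\supseteq\Lambda_{K-1}\ne\emptyset.
\]
Write $N_k=|\Lambda_k|$, and note that $N_{-1}\le M\le Q_0$.

Let $i=2cK+2k$. Condition on all draws in earlier slabs and on the variables $Z_g$ of $L_i$. This fixes the labels in $L_i$ and the set $\Lambda_{k-1}$. Define the score of a label at $x\in L_i$ by
\[
f_\lambda(x)=Y_\lambda+\max_{g:\,\lambda(g)=\lambda}\bigl(Z_g-d_i(x,g)\bigr).
\]
The tag of $x$ has maximum score at $x$, and finite scores change by at most one along an edge of $L_i$. Let $z$ be the center of $C_i(u)$. Every tag occurring in this core has a finite score at $z$, within $18\delta$ of the maximum. Apply Lemma~\ref{lem:shifts}, with $R=180\delta$ and $\eta=1/10$, to the labels in $\Lambda_{k-1}$ that have finite score at $z$. We obtain
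\begin{equation}\label{eq:step}
\E[N_k\mid\text{earlier slabs}]\le Q_k^{1/10}\,(1+N_{k-1}/Q_k).
\end{equation}

If $\E N_{k-1}\le Q_k$, then~\eqref{eq:step} gives $\E N_k\le2Q_k^{1/10}\le Q_k^{1/2}\le Q_{k+1}$. By induction, $\E N_{\ell-3}\le Q_{\ell-2}=16$.

For $k\ge\ell-2$ we have $Q_k=16$. If $N_{k-1}=1$ then $N_k=1$. For $N\ge2$ we have
\[
16^{1/10}(1+N/16)-1\le0.32+0.083N\le(N-1)/2.
\]
Thus $\E[N_k-1]\le\frac12\E[N_{k-1}-1]$ for each of the $\ell+4$ values $k=\ell-2,\dots,K-1$. We conclude that
\[
\Pr[N_{K-1}>1]\le\E[N_{K-1}-1]\le16\cdot2^{-\ell-4}=2^{-\ell}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:meet}
Let $x,y\in V$, and let $i^*$ be the largest index with $a_{i^*}\le\gp xy$. There is a random integer $W\in[0,i^*]$, determined by the draws in the slabs before $L_{i^*}$, such that $x$ and $y$ have the same exit in $L_{i^*-W}$ and
\[
\Pr[W>6(2\ell+t)]\le2^{-t}\qquad\text{for all }t\ge0.
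\]
\end{lemma}
\begin{proof}
Put $c^*=\lfloor i^*/(2K)\rfloor$, and note that $2K\le6\ell$. If $c^*=0$ we take $W=i^*<2K$, and the common exit is $r$.

Suppose that $c^*\ge1$, and let $y'$ be the entry of $y$ in $L_{i^*-1}$. Lemma~\ref{lem:track}, applied to $y$ with $u=y$, gives $\gp{y'}y\ge a_{i^*}-96\delta$. By Lemma~\ref{lem:geometry},
\[
\gp{y'}x\ge a_{i^*}-100\delta\ge a_{i^*-1}.
\]
Now apply Lemma~\ref{lem:track} with $u=x$ to both $x$ and $y'$. The paths from $x$ and $y$ to the root both visit $C_j(x)$ for every even $j\le i^*-2$. In particular, they both visit the last core of every phase $c<c^*$. If such a phase succeeds for $x$, then $x$ and $y$ have the same exit in $L_{2cK}$.

Let $c^*-J$ be the largest successful phase below $c^*$, and set $W=i^*-2K(c^*-J)$. Then $W<2K(J+1)\le6\ell(J+1)$. Lemma~\ref{lem:phase} and independence give $\Pr[J>j]\le2^{-\ell j}$ for every integer $j\ge0$. Taking $j=\lceil t/\ell\rceil$ completes the proof.
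\end{proof}

\begin{theorem}\label{thm:tail}
There is an absolute constant $C$ with the following property. For every $0<\eps\le1$, the graph $G$ has a random spanning tree $T$ such that, for all $x,y\in V$ and $t\ge0$,
\[
\Pr\Bigl[d_T(x,y)>(1+\eps)\,d(x,y)+\frac{C\delta}{\eps}\,(\log\log M+t)\Bigr]\le2^{-t}.
\]
Given $\delta$ and $M$, the tree can be sampled in $O(m)$ time.
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg:tree}, using in each cell a shortest-path tree rooted at its gate. Let $x\in L_i$ and $k\le i$. By~\eqref{eq:cell}, the path from $x$ to its exit in $L_k$ has length at most
\[
h(x)-a_k+181\delta(i-k+1)\le(1+\eps)(h(x)-a_k)+181\delta,
\]
because $h(x)-a_k\ge(i-k)P$. Take $k=i^*-W$ from Lemma~\ref{lem:meet}, and add the bounds for $x$ and $y$. This gives
\[
d_T(x,y)\le(1+\eps)\,d(x,y)+4\bigl(\gp xy-a_k\bigr)+362\delta.
\]
Since $\gp xy-a_k<a_{i^*+1}-a_k\le(W+2)P$, the tail bound follows from Lemma~\ref{lem:meet}.

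For the running time, we count arithmetic on real numbers and each random draw as one step. In a slab, let $\phi(x)=\max_g(\sigma(g)-d_i(x,g))$. A breadth-first search that starts each gate $g$ at time $-\lfloor\sigma(g)\rfloor$ lists the vertices by decreasing $\lfloor\phi\rfloor$. In this order, we find the value, gate and parent of each vertex by scanning its already processed neighbors and, for a gate, its own shift. Tags are copied from parents. A slab therefore takes time linear in its size plus $O(\delta)$. There are at most $n/P+1$ slabs, so the total is $O(m)$.
\end{proof}

\begin{corollary}\label{cor:single}
With probability at least $1/2$, the tree sampled with $\eps=1$ and $M=n$ has both average stretch $O(\delta\log\log n)$ and maximum stretch $O(\delta\log n)$. Its fundamental cycle basis then has weight $O(\delta m\log\log n)$. Moreover,
\[
S_\infty(G)=O(\delta\log n)\qquad\text{and}\qquad S_p(G)=O\bigl(\delta(p+\log\log M)\bigr)
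\]
for all $1\le p<\infty$ and every admissible $M$.
\end{corollary}
\begin{proof}
Integrating the tail bound with $\eps=1$ gives the bound on the moments. For $p=1$, Markov's inequality bounds the average stretch with probability at least $3/4$. A union bound over the edges, with $t=3\log n$, bounds the maximum stretch with probability at least $1-1/n$. The fundamental cycle of a non-tree edge has length one more than the stretch of that edge.
\end{proof}

\section{Large hyperbolicity}\label{sec:large}

When $\delta$ is much larger than $\log n$, an edge is likely to lie inside one cell. We can then improve the moments by choosing better trees inside the cells.

We use the petal decomposition of Abraham and Neiman~\cite{AN}. Given a connected graph on at most $N$ vertices, where $N\ge16$, and a vertex $g$ of eccentricity $\rho$, it produces a spanning tree of average stretch $O(\log N\log\log N)$ in which every vertex is within distance $O(\rho)$ of $g$. The stretch bound is their main theorem, and the radius bound is established in its proof.

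\begin{lemma}\label{lem:petal}
Let $H$ be a connected graph on at most $n$ vertices, and let $g$ have eccentricity $\rho$ in $H$. There is a random spanning tree of $H$ that always has depth $O(\rho)$ from $g$ and gives each edge expected stretch $O(\log n\log\log n)$.
\end{lemma}
\begin{proof}
We may assume that $H$ has an edge. Given a probability distribution $\mu$ on $E(H)$, form $H^+$ as in Lemma~\ref{lem:weights} with $k_e=\lceil\mu(e)\,|E(H)|\rceil$. It has at most $5|E(H)|$ edges, and the eccentricity of $g$ is at most $\rho+1$. Apply the petal decomposition to $H^+$ and then Lemma~\ref{lem:weights}. We get a spanning tree of $H$ with depth $O(\rho)$ and $\mu$-average stretch $O(\log n\log\log n)$. The minimax theorem, applied to the trees satisfying this depth bound, gives the distribution.
\end{proof}

\begin{theorem}\label{thm:large}
If $\delta>\log n$ and $1\le p<\infty$, then
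\[
S_p(G)=O\bigl(\delta^{1-1/p}(\log n)^{1/p}(p+\log\log n)\bigr).
\]
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg:tree} with $\eps=1$ and $M=n$. By~\eqref{eq:cell}, the gate of each nonempty cell has eccentricity $O(\delta)$ in that cell. Choose the trees inside the cells by Lemma~\ref{lem:petal}. Fix an edge $xy$, and let $A$ be the event that its endpoints lie in different cells.

Conditionally on cells for which $A$ fails, the stretch of $xy$ is always $O(\delta)$ and has expectation $O(\log n\log\log n)$. Hence
\begin{equation}\label{eq:inside}
\E\bigl[d_T(x,y)^p\,\mathbf 1_{\bar A}\bigr]\le O(\delta)^{p-1}\cdot O(\log n\log\log n).
\end{equation}

Let $i^*$ and $W$ be as in Lemma~\ref{lem:meet}. Since $\gp xy\ge\max\{h(x),h(y)\}-1$, both endpoints lie in $L_{i^*}\cup L_{i^*+1}$. A path to the root uses $O(\delta)$ edges in each slab, so $d_T(x,y)=O(\delta(W+2))$. For every $\theta$, the variable $W+2$ has $L^p$ norm $O(p+\ell)$.

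The endpoints lie in different slabs for at most one of the $P=200\delta$ values of $\theta$. Fix any other value, and let $L_i$ contain both endpoints. Condition on the earlier slabs and, if $i$ is even, on the variables $Y_\lambda$ of $L_i$. This determines $W$, because $i\ge i^*$. If $A$ occurs, then the gates of $x$ and $y$ are two distinct gates $g$ for which $\sigma(g)-d_i(x,g)$ is within $2$ of its maximum. There is always at least one such gate. Apply Lemma~\ref{lem:shifts} to the variables $Z_g$ of the gates with $d_i(x,g)<\infty$, taking $Q=n^2$, $R=\delta$ and $\eta=2/\delta$. The conditional probability of $A$ is at most
\[
n^{4/\delta}(1+1/n)-1=O\Bigl(\frac{\log n}{\delta}\Bigr),
\]
where we used $\log n<\delta\le n$. Averaging over $\theta$ gives
\begin{equation}\label{eq:across}
\E\bigl[d_T(x,y)^p\,\mathbf 1_A\bigr]\le O\Bigl(\frac{\log n}{\delta}\Bigr)\cdot O\bigl(\delta(p+\ell)\bigr)^p.
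\end{equation}
Add~\eqref{eq:inside} and~\eqref{eq:across} and take $p$th roots.
\end{proof}

\section{Low stretch implies hyperbolicity}

For the converse, we find a set of $O(\delta)$ edges such that every dominating tree stretches one of them by $\Omega(\delta)$. The first step is a standard shortening argument for an extremal triangle. Related uses of distorted cycles under integrability assumptions appear in the study of measure equivalence of groups~\cite{DKLT}.

\begin{lemma}\label{lem:detour}
If $\delta\ge2$, there are a shortest path $\Pi$, a vertex $v$ on $\Pi$, and a walk $\Pi'$ with the same endpoints as $\Pi$, such that $\Pi$ and $\Pi'$ have total length at most $30\delta$ and every vertex of $\Pi'$ is at distance at least $\delta$ from $v$.
\end{lemma}
\begin{proof}
By the minimality of $\delta$, there are a triangle $x,y,z$ and a vertex $v$ on the side $xy$ whose distance from the union $U$ of the other two sides is exactly $\delta$. Let $a$ be the vertex of this side between $v$ and $x$ at distance $\min\{2\delta,d(v,x)\}$ from $v$. Define $b$ in the same way between $v$ and $y$. Let $\Pi$ be the subpath from $a$ to $b$, which has length at most $4\delta$.

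Join $a$ by a shortest path to a nearest vertex $a'\in U$. This path has length at most $\delta$. It stays at distance at least $\delta$ from $v$, because either $d(a,v)=2\delta$ or $a=a'=x$. Do the same for $b$. Then $d(a',v)\le3\delta$ and $d(a',b')\le6\delta$. It remains to join $a'$ to $b'$ by a walk of length at most $24\delta$ that stays at distance at least $\delta$ from $v$.

If $a'$ and $b'$ lie on the same one of the two sides forming $U$, we follow that side. Otherwise, if $d(a',z)\le8\delta$, we follow the two sides through $z$, using at most $22\delta$ edges. In the remaining case, let $q$ be the vertex $8\delta$ steps from $a'$ along its side toward $z$. It is at distance at least $2\delta$ from any shortest path between $a'$ and $b'$. The triangle $a',z,b'$ therefore gives a vertex $q'$ on the other side, between $z$ and $b'$, with $d(q,q')\le\delta$. A shortest path from $q$ to $q'$ stays at distance at least $4\delta$ from $v$. We go from $a'$ to $q$ in $U$, cross to $q'$, and continue to $b'$ in $U$. The length is at most $8\delta+\delta+15\delta$.
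\end{proof}

\begin{lemma}\label{lem:converse}
For $1\le p\le\infty$ we have $D_p(G)\ge\delta^{1-1/p}/45$.
\end{lemma}
\begin{proof}
This is trivial for $\delta=1$. Otherwise take $\Pi,\Pi',v$ from Lemma~\ref{lem:detour}, and let $a,b$ be the endpoints. Let $T$ be a dominating tree, and let $t$ be the largest distance in $T$ between the ends of an edge of $\Pi\cup\Pi'$.

The three paths of $T$ joining $a,v,b$ in pairs have a common vertex $o$. Any walk of $G$ between two of $a,v,b$ has an edge whose path in $T$ contains $o$, and so has a vertex within distance $t/2$ of $o$ in $T$. Choose such vertices $w_1$ on $\Pi$ between $a$ and $v$, $w_2$ on $\Pi$ between $v$ and $b$, and $w_3$ on $\Pi'$. By domination they are pairwise within distance $t$ in $G$. As $\Pi$ is a shortest path, one of $w_1,w_2$ is within distance $t/2$ of $v$. Hence $\delta\le d(v,w_3)\le3t/2$.

Every dominating tree thus has $t\ge2\delta/3$, which settles $p=\infty$. For finite $p$, summing $p$th moments over the edges of $\Pi\cup\Pi'$ gives $30\delta\cdot D_p(G)^p\ge(2\delta/3)^p$.
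\end{proof}

We can now put the upper and lower bounds together.

\begin{theorem}\label{thm:main}
For every graph $G$ and every $1\le p\le\infty$,
\[
\frac{\delta^{1-1/p}}{45}\le D_p(G)\le S_p(G)=O\Bigl(\delta^{1-1/p}\min\{\delta,\log n\}^{1/p}\bigl(\log\log n+\min\{p,\log n\}\bigr)\Bigr).
\]
\end{theorem}
\begin{proof}
The lower bound is Lemma~\ref{lem:converse}. For $p\le\log n$, use Corollary~\ref{cor:single} if $\delta\le\log n$, and Theorem~\ref{thm:large} otherwise. For $p>\log n$ we have $\delta^{1/p}\le2$, so the bound follows from $S_p(G)\le S_\infty(G)=O(\delta\log n)$.
\end{proof}

\begin{corollary}\label{cor:transfer}
Fix $1<p<\infty$. Every graph satisfies $S_p(G)=O(D_p(G)^{p/(p-1)}\log\log n)$. On a family of graphs of bounded degree, if any one of $\delta$, $D_p$ and $S_p$ is bounded, then all three are.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:converse} gives $\delta\le(45D_p(G))^{p/(p-1)}$, and the first claim follows from Corollary~\ref{cor:single}. If the maximum degree is at most $\Delta$, where $\Delta\ge2$, we may take $M=\Delta^{200\delta+1}$ in that corollary. This bounds $S_p(G)$ in terms of $\delta$, $\Delta$ and $p$ alone.
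\end{proof}

\section{Lower bounds}

The left inequality of Theorem~\ref{thm:main} is tight up to a constant for a cycle, where we can delete a random edge. The factor $(\log n)^{1/p}$ on the right is also needed. To see this, take a $6$-regular graph on $N$ vertices with girth and diameter $\Theta(\log N)$~\cite{LPS}, and replace each edge by a path of length $k\le N$. Then $\delta=O(k\log N)$. Every spanning tree omits an $\Omega(1/k)$ fraction of the edges, each with stretch $\Omega(k\log N)$, so $S_p=\Omega(\delta^{1-1/p}(\log n)^{1/p})$.

The rest of this section concerns the factor $\log\log n$. We use the theorem of Erd\H{o}s and Sachs~\cite{ES} that, for all $\Delta,\gamma\ge3$, there is a connected $\Delta$-regular graph with girth at least $\gamma$ and at most $4\Delta^\gamma$ vertices.

\subsection{Average stretch in hyperbolic graphs}

We make a graph of large girth hyperbolic by attaching a horoball to it, and then apply the usual girth argument for tree embeddings~\cite{AKPW,Bartal}. The example is in the spirit of the $\Omega(\log\log n)$ lower bound of Gavoille and Ly~\cite{GL} for distance labels.

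The \emph{combinatorial horoball} over a connected graph $Y$ has vertices $(v,j)$ for $v\in V(Y)$ and integers $j\ge0$. Its edges join $(v,j)$ to $(v,j+1)$, and $(v,j)$ to $(w,j)$ whenever $0<d_Y(v,w)\le2^j$. Groves and Manning~\cite{GM} proved that its hyperbolicity is bounded by an absolute constant. We discard the layers after the first one that is a clique. The remaining subgraph is isometric, so the same bound holds for it.

\begin{theorem}\label{thm:horoball}
For all sufficiently large integers $\gamma$ and all integers $1\le k\le\sqrt\gamma$, there is a graph with $n=2^{\Theta(\gamma)}$ vertices and hyperbolicity $O(k)$ in which every spanning tree has average stretch $\Omega(k\log\log n)$.
\end{theorem}
\begin{proof}
Let $X$ be a connected $4$-regular graph with girth at least $\gamma$ and $N=2^{\Theta(\gamma)}$ vertices. Let $Y$ join the pairs at distance at most $k$ in $X$. Form $H$ from the truncated horoball over $Y$ by replacing every edge by a path of length $k$. Form $G$ from $H$ by adding the edges of $X$ on layer $0$, if they are not already present. Finally, form $G^+$ as in Lemma~\ref{lem:weights}, with $k_e=|E(G)|$ for $e\in E(X)$ and $k_e=0$ otherwise. The size of $G^+$ is polynomial in $N$.

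On a shortest path of $G$, successive maximal runs of edges of $X$ are separated by at least $k$ other edges. A run of length $t$ can be replaced by a path of length at most $t+k$ in $H$. Hence $d_G\le d_H\le2d_G+k$. After all distances are divided by $k$, the graph $G^+$ is therefore quasi-isometric to the truncated horoball with absolute constants. Hyperbolicity of geodesic spaces is preserved by quasi-isometries, with a bound depending only on the constants involved~\cite[Theorem~III.H.1.9]{BH}. Thus $\delta(G^+)=O(k)$.

Consider a shortest path of $G$, of length $t$, between two vertices of $X$. It reaches only layers $j\le t/(2k)$. A subdivided edge in layer $j$ has length $k$ and spans distance at most $k2^j$ in $X$. The endpoints are therefore within distance $t\,2^{t/(2k)}$ in $X$. Put $B=\frac k4\log\gamma$. For $t\le2B$ this distance is at most $\frac12\gamma^{3/4}\log\gamma$, which is less than $\gamma/2-1$. Consequently, any subset of $V(X)$ with diameter at most $2B$ in $G$ induces a forest in $X$.

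Let $T$ be a spanning tree of $G$, regarded as a rooted metric tree. Cut it at all points whose depth is congruent modulo $B$ to a uniformly random real offset. The pieces have diameter at most $2B$, so at least $N$ of the $2N$ edges of $X$ have their ends in different pieces. The ends of $xy$ are separated with probability at most $d_T(x,y)/B$. Hence $\sum_{xy\in E(X)}d_T(x,y)\ge NB$. Since $|E(G^+)|\le5N|E(G)|$, Lemma~\ref{lem:weights} shows that every spanning tree of $G^+$ has average stretch at least $B/5$.
\end{proof}

\subsection{Spanning trees versus dominating trees}

We now show that the factor $\log\log n$ in Corollary~\ref{cor:transfer} is nearly optimal. We attach graphs of large girth to stars. The stars keep distances small, but they overlap, and a spanning tree can use only a small fraction of their edges.

Fix an integer $s\ge2$, and define graphs $X_s,X_{s-1},\dots,X_1$ as follows. Put $\Delta_s=8$. Given $\Delta_j$, let $X_j$ be a $\Delta_j$-regular graph of girth at least $s+3$ with
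\[
8s\,\Delta_j^{2s+1}\le|V(X_j)|\le16s\,\Delta_j^{2s+1},
\]
and put $\Delta_{j-1}=|V(X_j)|$. A disjoint union of Erd\H{o}s--Sachs graphs has these properties.

The graph $G_s$ has a root $r$ adjacent to every vertex of one copy of $X_1$. For each copy $Y$ of $X_j$ with $j<s$, and each vertex $v\in Y$, it has a \emph{child} copy $Y_v$ of $X_{j+1}$. A perfect matching joins $Y_v$ to the neighborhood $N_Y(v)$ of $v$ in $Y$. The vertices in copies of $X_j$ are at distance $j$ from $r$. We write $G_Y$ for the subgraph induced by $Y$ and all its descendant copies. Following matching edges toward the root defines a projection $\pi_Y$ from $G_Y$ to $Y$. It maps adjacent vertices to vertices within distance $2$ in $Y$, because all of $G_{Y_v}$ is mapped into $N_Y(v)$.

Fix a spanning tree $T$ of $G_s$. For a copy $Y$, let $F_Y$ be the union of the paths of $T$ that lie in $G_Y$ and have both ends in $Y$. An edge of $G_Y$ at $v\in Y$ \emph{points to} $w\in N_Y(v)$ if it is the edge $vw$ or the matching edge from $v$ to $Y_w$. Let $\Dir(v)$ be the set of neighbors pointed to by the edges of $F_Y$ at $v$. Since $F_Y$ is a forest whose vertices outside $Y$ all have degree at least two,
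\begin{equation}\label{eq:directions}
\sum_{v\in Y}|\Dir(v)|\le\sum_{v\in Y}\deg_{F_Y}(v)\le2|V(Y)|.
\end{equation}

Each copy $Y^s$ of $X_s$ determines a chain of copies $Y^1,\dots,Y^s$ and vertices $v_j\in Y^j$, for $j<s$, such that $Y^{j+1}$ is the child of $Y^j$ belonging to $v_j$.

\begin{lemma}\label{lem:witness}
Let $ab$ be an edge of $Y^s$ with $1<d_T(a,b)\le s$. Then for some $j<s$, the projection of $a$ to $Y^{j+1}$ is within distance $2s$, in $Y^{j+1}$, of the matching partner of a vertex of $\Dir(v_j)$.
\end{lemma}
\begin{proof}
The path $\Pi$ of $T$ from $a$ to $b$ is too short to contain $r$. Let $j$ be the largest index with $\Pi\subseteq G_{Y^j}$. The girth of $X_s$ implies that $j<s$. Write $Y=Y^j$, $v=v_j$ and $Z=Y^{j+1}$.

Let $\Pi'$ be the first maximal subpath of $\Pi$ outside $G_Z$. It starts at some $w\in N_Y(v)$ and ends at some $w'\in N_Y(v)$. These vertices are distinct, because each has only one neighbor in $G_Z$. Also $\Pi'\subseteq F_Y$.

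The path $\Pi'$ consists of edges of $Y$ and excursions into graphs $G_{Y_z}$ with $z\ne v$. Each excursion joins two neighbors of $z$; replace it by the two-edge path through $z$. We get a walk in $Y$ from $w$ to $w'$ of length at most $s$. This walk uses the edge $wv$, for otherwise adding $w'v$ and $vw$ would give a cycle of length at most $s+2$. So either $\Pi'$ contains $wv$, or it has an excursion into $G_{Y_w}$ with $v$ as one end. In both cases $w\in\Dir(v)$.

The part of $\Pi$ before $\Pi'$ lies in $G_Z$ and joins $a$ to the partner of $w$ in $Z$. Projecting it by $\pi_Z$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:gap}
For infinitely many $n$ there is an $n$-vertex graph $G$ with $D_\infty(G)\le6$ in which every spanning tree has average stretch $\Omega(\log\log n/\log\log\log n)$.
\end{theorem}
\begin{proof}
We take $G=G_s$. For the dominating tree, keep the edges at $r$, and join every vertex of every child copy $Y_v$ to $v$ by an edge of length $2$. Each tree edge is at least as long as the distance in $G$ between its ends, so the tree dominates $G$. Two vertices of the same copy are at tree distance at most $4$, and the ends of a matching edge are at tree distance at most $6$.

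Now fix a spanning tree $T$. Choose $v_1,\dots,v_{s-1}$ in turn, each uniformly in the copy determined so far. Then choose $a$ uniformly in $Y^s$, and $b$ uniformly among its neighbors in $Y^s$. Given $v_1,\dots,v_{j-1}$, the projection of $a$ to $Y^j$ is uniform. This follows by downward induction on $j$, since a uniform neighbor of a uniform vertex in a regular graph is uniform.

A ball of radius $2s$ in $X_{j+1}$ has at most $\Delta_{j+1}^{2s+1}$ vertices. By~\eqref{eq:directions}, the conclusion of Lemma~\ref{lem:witness} holds for a given $j$ with probability at most
\[
\E|\Dir(v_j)|\cdot\frac{\Delta_{j+1}^{2s+1}}{|V(X_{j+1})|}\le\frac1{4s}.
\]
Also $\Pr[ab\in T]\le1/4$, because $X_s$ is $8$-regular. Hence at least half of the edges in copies of $X_s$ have stretch greater than $s$.

Let $n_j$ be the number of vertices in copies of $X_j$, so that $n_{j+1}=\Delta_jn_j$ and $\sum_jn_j\le2n_s$. The copies of $X_s$ have $4n_s$ edges, the other copies have at most $n_s$ edges, and there are at most $2n_s$ further edges. Therefore $\str(T)\ge2s/7$. Finally, $\Delta_{j-1}\le\Delta_j^{4s}$ for every $j$, and so $\log\log n=O(s\log s)$.
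\end{proof}

\end{document}
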